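# The Minimax Deficit Rule: Full Candidate Monotonicity with Nearly Exact Proportional Representation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Expanding Approvals Rule (EAR) of Aziz and Lee satisfies generalised proportionality for solid coalitions (PSC), but one of its winners can lose her seat by being ranked higher. Whether a deterministic rule can be both proportional and candidate monotone is a long-standing question. We present the Minimax Deficit Rule (MDR), which is deterministic, handles weak orders, and is fully candidate monotone for every committee size $k$. With the Droop quota, every solid coalition of $\ell$ quotas obtains all its candidates or more than $\ell-\frac94\log_2(k+1)$ representatives. If the quota is raised by a factor $1+\varepsilon$, the loss is $O(\log(1/\varepsilon))$, independently of $k$. If it is raised by a factor above $4.92$, there is no loss. Exact PSC with full monotonicity remains open.

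## 1 Introduction

> *[I]t is unknown whether there is any voting rule satisfying PSC together with candidate monotonicity.* (Peters, 2024)

Suppose that $n$ voters rank $m$ candidates and that $k$ candidates are to be elected. Two requirements are natural. First, a group that agrees on its top candidates should elect a share of them matching its size. This is *proportionality for solid coalitions* (PSC), due to Dummett (1984). Second, moving a winner up a ballot should not unseat her. This is *candidate monotonicity* (CM). The single transferable vote (STV) meets the first requirement and fails the second. Woodall (1997) asked for a rule that is as proportional as STV and more monotone.

Aziz and Lee (2020) extended PSC to weak orders and proved that EAR satisfies the extension with the Droop quota. They also showed that EAR is monotone under changes that preserve the ranks of the other winners. Without that restriction, raising one winner on one ballot can replace the entire EAR committee.

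Later work strengthened the proportionality guarantees of EAR (Brill and Peters, 2023; Micha and Kizilkaya, 2026) and reconciled PSC with *committee* monotonicity (Aziz et al., 2025). Peters (2024) reconciled PSC with CM for rules that return a set of committees or a lottery. For a single deterministic outcome, Phragmén's ordered method satisfies CM and a weak form of PSC (Janson, 2016). However, it can give no seat to a solid coalition containing almost every voter (Section 5). We know of no earlier deterministic rule that satisfies CM and guarantees all solid coalitions even a constant fraction of their entitlements.

**Contributions.** We introduce MDR, which takes a quota $q$ as a parameter, and prove the following for all weak order profiles.

1. MDR satisfies CM without restriction (Theorem 3).
2. With the Droop quota, every generalised solid coalition falls short of its entitlement by fewer than $\frac94\log_2(k+1)$ seats (Theorem 1). Thus coalitions entitled to many more than $\log k$ seats obtain a $1-o(1)$ fraction of them.
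3. With $q=(1+\varepsilon)n/(k+1)$ and $0<\varepsilon\le1$, the shortfall is below $\frac94\log_2(1/\varepsilon)+8$ seats. With $q>4.92\,n/(k+1)$, generalised $q$-PSC holds exactly (Theorem 2 and Corollary 1).

Compared with EAR, we gain full monotonicity and give up a logarithmic number of seats per coalition. We do not settle the exact problem, and our running time is polynomial only for fixed $k$. Section 4.3 shows that replacing the factor $4.92$ by $1+o(1)$, with any rule, would settle the exact problem for the Hare quota and linear orders.

## 2 Model and Axioms

### 2.1 Model

The voters form a set $N$ of size $n$, and the candidates form a set $C$ of size $m$. Voter $i$ reports a weak order $\succsim_i$ on $C$, with strict part $\succ_i$. A *committee* is a set of $k$ candidates, where $1\le k<m$. A *rule* returns exactly one committee for each profile.

A *quota* is a real number $q>0$. The Hare quota is $n/k$, and a Droop quota is a number slightly above $n/(k+1)$. Our results cover every $q>n/(k+1)$.

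### 2.2 Proportional Representation Axioms

A nonempty group $N'\subseteq N$ is a *generalised solid coalition* for $C'\subseteq C$ if $c'\succsim_i c$ for all $i\in N'$, $c'\in C'$ and $c\notin C'$. Its *representatives* in a committee $W$ are the candidates $w\in W$ with $w\succsim_i c'$ for some $i\in N'$ and $c'\in C'$. Under linear orders, these are just the members of $W\cap C'$.

**Definition 1 (Aziz and Lee, 2020).** A committee satisfies *generalised $q$-PSC* if, for every positive integer $\ell$, every generalised solid coalition $N'$ for a set $C'$ with $|N'|\ge\ell q$ has at least $\min\{\ell,|C'|\}$ representatives. Under linear orders, the property is called *$q$-PSC*.

**Definition 2 (Loss).** A committee $W$ has *loss below $\lambda$ at quota $q$* if, for all $\ell$, $N'$ and $C'$ as in Definition 1, either $C'\subseteq W$ or $N'$ has more than $\ell-\lambda$ representatives.

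Loss below $1$ implies generalised $q$-PSC.

### 2.3 Candidate Monotonicity

A profile $\succsim'$ arises from $\succsim$ by *reinforcing* $c$ if, for every voter $i$ and all $d,e\ne c$,

$$
c\succsim_i d\Rightarrow c\succsim_i' d,\qquad
d\succsim_i' c\Rightarrow d\succsim_i c,\qquad
d\succsim_i e\Leftrightarrow d\succsim_i' e. \tag{1}
$$

Any number of voters may raise $c$. She may pass winners as well as losers, and may enter or leave ties.

**Definition 3 (CM).** A rule is *candidate monotone* if a winner remains a winner whenever she is reinforced.

CM implies the rank respecting, non-crossing and weak variants studied by Aziz and Lee (2020).

## 3 The Minimax Deficit Rule (MDR)

For a committee $W$, a candidate $d\notin W$ and a group $N'\subseteq N$, let

$$
W(N',d)=\{w\in W: w\succsim_i d\text{ for some } i\in N'\}.
$$

These are the winners that can be offered to $N'$ in place of $d$. Each of them accounts for at most one quota of voters.

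**Definition 4 (Deficit).** The *deficit* of $W$ is

$$
\Delta_q(W)=\max_{d\notin W}\ \max_{N'\subseteq N}\ \bigl(|N'|-q\,|W(N',d)|\bigr).
$$

> **MDR with quota $q$.** Fix a linear order on the committees, independently of the profile. Among the committees of minimum deficit, return the first one in this order.

The rule is anonymous. The deficit combines two earlier ideas. Restricting it to groups with $W(N',d)=\emptyset$ gives the quantity behind *local stability* (Aziz et al., 2017). Comparing a committee with one outsider by sharing the voters among the winners goes back to Schulze (2011).

**Proposition 1.** *The deficit of a committee can be computed in polynomial time for rational $q$. Hence MDR runs in polynomial time for fixed $k$.*

*Proof.* Fix $d\notin W$. Join a source to every voter with capacity $1$, and every $w\in W$ to a sink with capacity $q$. Join $i$ to $w$ with infinite capacity whenever $w\succsim_i d$. The minimum cut has value $\min_{N'}\bigl(n-|N'|+q|W(N',d)|\bigr)$, so one maximum flow computation gives the inner maximum in Definition 4. There are at most $m^k$ committees. ∎

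**Lemma 1.** *If $\Delta_q(W)<\lambda q$, then $W$ has loss below $\lambda$ at quota $q$.*

*Proof.* Let $N'$ be a generalised solid coalition for $C'$ with $|N'|\ge\ell q$, and suppose that $d\in C'\setminus W$. Every member of $W(N',d)$ is a representative of $N'$. Moreover, $q|W(N',d)|>|N'|-\lambda q\ge(\ell-\lambda)q$. ∎

**Remark 1.** The inequality $|W(N',d)|>\ell-\lambda$ does not use solidity. It holds for every $d\notin W$ and every group of at least $\ell q$ voters. Our bounds therefore also apply, with the same loss, to the stronger axiom rank-PJR+ of Brill and Peters (2023). Indeed, if all members of $N'$ place $d$ within rank $r$, then each candidate in $W(N',d)$ is placed within rank $r$ by some member of $N'$.

## 4 Proportional Representation and Candidate Monotonicity under MDR

### 4.1 Proportional Representation under MDR

**Theorem 1.** *Let $q>n/(k+1)$. For every profile, the MDR committee $W$ satisfies*

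$$
\Delta_q(W)<\tfrac94\,q\log_2(k+1).
$$

*In particular, its loss at quota $q$ is below $\frac94\log_2(k+1)$.*

**Theorem 2.** *Let $h\ge0$ be an integer and let $q>(1+3.92\cdot2^{-h})\,n/(k+1)$. For every profile, the MDR committee $W$ satisfies*

$$
\Delta_q(W)<\bigl(\tfrac94h+1\bigr)q.
$$

*In particular, MDR satisfies generalised $q$-PSC whenever $q>4.92\,n/(k+1)$.*

Since MDR minimises the deficit, it suffices to construct one committee meeting each bound. The construction is used only in the analysis and need not be monotone. As in EAR, voters pay for the candidates who are selected.

Fix a profile, and break the ties in each $\succsim_i$ to obtain a linear order $>_i$. A *budget* is a vector $b\in\mathbb R_{\ge0}^N$, and we write $|b|=\sum_i b_i$.

For $A\subseteq C$, a *purchase from $(A,b)$* consists of a set $E\subseteq A$ and payments $p_{iw}\ge0$, for $i\in N$ and $w\in E$, such that $\sum_w p_{iw}\le b_i$ for each $i$. The *leftover* is the budget $b'_i=b_i-\sum_w p_{iw}$. The *objection* of $d\in A\setminus E$ is

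$$
o(d)=\sum_{i\in N}\ \sum_{w\in E:\ d>_i w}p_{iw},
$$

the money that voters spend on candidates they rank below $d$.

A purchase from $(A,b)$ followed by a purchase from $(A\setminus E,b')$ is again a purchase from $(A,b)$, and the objections add. Let $\mathbf 1$ be the budget that gives one unit to every voter.

**Lemma 2.** *Consider a purchase from $(C,\mathbf 1)$ in which $|E|\le k$ and each member of $E$ receives at most $q$. Every committee $W\supseteq E$ satisfies*

$$
\Delta_q(W)\le |b'|+\max_{d\notin E}o(d).
$$

*Proof.* Fix $d\notin W$ and $N'\subseteq N$. The group starts with $|N'|$ units. A payment by $i\in N'$ to a candidate $w>_i d$ goes to a member of $W(N',d)$, so these payments total at most $q|W(N',d)|$. The group's other payments total at most $o(d)$, and its leftover is at most $|b'|$. ∎

To keep objections small, we first find a fractional outcome. The next lemma is a capacity-constrained relative of the ordinal Lindahl equilibrium of Song and Nguyen (2026), which Song, Nguyen and Lin (2026) applied to rankings. We prove it in Appendix A.

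**Lemma 3.** *Let $A\subseteq C$ be nonempty, let $t>0$, and let $0<\tau<|b|$. There are numbers $0\le z_{id}\le x_d\le1$, for $i\in N$ and $d\in A$, with the following properties.*

- *(a) For every $d\in A$, we have $\sum_i b_iz_{id}=\tau x_d$.*
- *(b) For every $i\in N$, we have $\sum_d z_{id}\le t$. Equality holds for every $i$, unless $x_d=1$ for all $d\in A$.*
- *(c) If $x_d<1$, then the voters $i$ who have $z_{iw}>0$ for some $w$ with $d>_i w$ hold a total budget of at most $\tau$.*

We say that $i$ *accepts* $w$ if $z_{iw}>0$. Property (c) has the following consequence.

> $(*)$ If $E$ contains every $d$ with $x_d=1$, and voters pay only for candidates they accept, then every objection is at most $\tau$.

The main step spends half of the money while paying *exactly* one quota for each seat. Paying exactly is what allows us to keep the Droop quota.

**Lemma 4.** *Let $A\subseteq C$ be nonempty and let $|b|>\frac94q$. There is a purchase from $(A,b)$ in which each member of $E$ receives exactly $q$, every objection is at most $\frac94q$, and either $E=A$ or $|b'|\le|b|/2$.*

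*Proof.* Apply Lemma 3 with $t=\frac94$ and $\tau=tq$, and set $y_{id}=b_iz_{id}/t$. By (a) and (b), we have $\sum_i y_{id}=qx_d\le q$ and $\sum_d y_{id}\le b_i$. We buy candidates in two stages.

1. Buy every $d$ with $x_d=1$, with voter $i$ paying $y_{id}$.
2. While the voters who accept some unbought $d$ have at least $q$ left in total, buy $d$. Each such voter first pays $y_{id}$, or all her remaining money if that is less. The rest of the price $q$ is collected arbitrarily from these voters.

Each purchased candidate receives exactly $q$, and $(*)$ bounds the objections.

Suppose that $E\ne A$. Then some $x_d$ is below $1$, so $\sum_d z_{id}=t$ for every $i$. Ignoring voters with $b_i=0$, put

$$
u_i=\frac{b_i'}{b_i},\qquad \rho_i=\frac1t\sum_{d\in A\setminus E}z_{id}.
$$

Voter $i$ either ran out of money or paid at least $y_{id}$ for every $d\in E$. In both cases, $0\le u_i\le\rho_i\le1$.

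For $d\in A\setminus E$, the voters who accept $d$ have less than $q$ left. Using $z_{id}\le x_d$ and then (a), we obtain

$$
\sum_i b_i'z_{id}\le qx_d=\frac49\sum_i b_iz_{id}.
$$

Summing over $d\in A\setminus E$ and dividing by $t$ gives

$$
\sum_i b_i\rho_i\bigl(u_i-\tfrac49\bigr)\le0. \tag{2}
$$

We claim that

$$
\rho\bigl(u-\tfrac49\bigr)\ge\tfrac89\bigl(u-\tfrac12\bigr)\qquad\text{whenever }0\le u\le\rho\le1. \tag{3}
$$

If $u\le\frac49$, the left side is at least $u-\frac49\ge\frac89u-\frac49$. If $u>\frac49$, it is at least

$$
u\bigl(u-\tfrac49\bigr)=\bigl(u-\tfrac23\bigr)^2+\tfrac89u-\tfrac49.
$$

This proves (3). Together, (2) and (3) give $\sum_i b_i(u_i-\frac12)\le0$, that is, $|b'|\le|b|/2$. ∎

*Proof of Theorem 1.* Choose the integer $h\ge0$ for which $\sigma=(k+1)/2^h$ lies in $[2,4)$. Starting from $(C,\mathbf 1)$, apply Lemma 4 for $h$ rounds, each time to the unbought candidates and the current leftover. Stop early if the leftover is at most $\frac94q$ before a round.

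Every purchased candidate costs $q$, and $n<(k+1)q$. Hence at most $k<m$ candidates are bought in total. In particular, the case $E=A$ never occurs, and each round at least halves the leftover.

If we stop after $j<h$ rounds, then the leftover plus any objection is at most

$$
\tfrac94(j+1)q\le\tfrac94hq<\tfrac94q\log_2(k+1).
$$

Otherwise, the leftover is at most $n/2^h<\sigma q$. By concavity of the logarithm, $\sigma\le\frac94\log_2\sigma$ on $[2,4]$. The leftover plus any objection is therefore less than

$$
\tfrac94q\,(h+\log_2\sigma)=\tfrac94q\log_2(k+1).
$$

In both cases, extend the purchased set to a committee and apply Lemma 2. The statement about the loss follows from Lemma 1. ∎

For Theorem 2, we stop halving earlier and spend spare seats on the remaining voters. The recursion below follows the method developed for local stability by Jiang, Munagala and Wang (2020), Charikar et al. (2025), and Song, Nguyen and Lin (2026). Charikar, Ramakrishnan and Wang (2026) give an exposition with the constant $4.91\ldots$ that reappears here. What we add is a cap on the money each winner receives. This cap is needed for coalitions entitled to several seats.

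**Lemma 5.** *Let $\gamma=4.92$. For every $A\subseteq C$, every budget $b$ and every $\beta>0$, there is a purchase from $(A,b)$ such that $|E|\le\gamma|b|/\beta$, each member of $E$ receives at most $\beta$, and $o(d)+|b'|<\beta$ for all $d\in A\setminus E$.*

*Proof.* We use induction on $|A|$. If $A=\emptyset$ or $|b|<\beta$, buy nothing. Otherwise, apply Lemma 3 with $t=\frac52$ and $\tau=\frac57\beta$. By (a) and (b),

$$
\sum_d x_d\le\frac{t|b|}{\tau}=\frac72\cdot\frac{|b|}{\beta}.
$$

If every $x_d$ equals $1$, take $E=A$ with zero payments. Assume from now on that this is not the case, so that $\sum_d z_{id}=\frac52$ for every $i$.

Form a random set $F$ by including each $d$ independently with probability $x_d$. Buy the members of $F$ one at a time. For $d\in F$, voter $i$ pays the fraction $z_{id}/x_d$ of her current money. By (a), each member of $F$ receives at most $\tau$. By $(*)$, every objection is at most $\tau$. The leftover $b^F$ satisfies

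$$
\mathbb E\bigl[b_i^F\bigr]=b_i\prod_{d\in A}(1-z_{id})\le b_ie^{-5/2}.
$$

Set $\beta'=\frac27\beta$ and $\Psi(F)=|F|+\gamma|b^F|/\beta'$. Then

$$
\mathbb E[\Psi(F)]\le\frac72\bigl(1+\gamma e^{-5/2}\bigr)\frac{|b|}{\beta}<4.914\,\frac{|b|}{\beta}<\gamma\,\frac{|b|}{\beta}.
$$

Fix an outcome $F$ of positive probability with $\Psi(F)\le\gamma|b|/\beta$. It is nonempty, because $\Psi(\emptyset)=\frac72\gamma|b|/\beta$. Apply the induction hypothesis to $A\setminus F$, $b^F$ and $\beta'$, and combine the two purchases.

At most $\Psi(F)$ candidates are bought, and each receives at most $\beta$. The final leftover plus any objection is less than $\tau+\beta'=\beta$. ∎

*Proof of Theorem 2.* Perform up to $h$ rounds of Lemma 4, as in the proof of Theorem 1. If we stop early, Lemma 2 already gives a committee of deficit at most $\frac94hq$.

Otherwise, the total leftover is some $B\le n/2^h$, exactly $(n-B)/q$ candidates have been bought, and all objections are at most $\frac94hq$. Apply Lemma 5 to the unbought candidates and the leftover, with $\beta=q$. The total number of purchased candidates is at most

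$$
\frac{n-B+4.92B}{q}\le\frac{(1+3.92\cdot2^{-h})\,n}{q}<k+1,
$$

and hence at most $k$. Each receives at most $q$. The final leftover plus any objection is less than $\frac94hq+q$, so Lemma 2 gives the bound. The last assertion follows from Lemma 1 with $h=0$. ∎

**Corollary 1.** *Let $0<\varepsilon\le1$ and $q=(1+\varepsilon)n/(k+1)$. The loss of MDR at quota $q$ is below $\frac94\log_2(1/\varepsilon)+8$.*

*Proof.* Apply Theorem 2 with $h=\lceil\log_2(4/\varepsilon)\rceil<\log_2(1/\varepsilon)+3$, and then Lemma 1. ∎

On approval ballots, nothing is lost.

**Proposition 2.** *If every voter has at most two indifference classes and $q>n/(k+1)$, then MDR satisfies generalised $q$-PSC.*

*Proof.* Say that a voter approves her first indifference class. Starting from the budget $\mathbf 1$, repeatedly buy a new candidate whose approvers have at least $q$ left, charging them exactly $q$. At most $k$ candidates are bought. Extend them to a committee $W$, and fix $d\notin W$ and $N'\subseteq N$.

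If some member of $N'$ does not approve $d$, then $W(N',d)=W$ and $|N'|-qk<q$. Otherwise, all payments by $N'$ went to $W(N',d)$, and $N'$ has less than $q$ left. Thus $\Delta_q(W)<q$. The MDR committee has no larger deficit, so Lemma 1 applies. ∎

### 4.2 Candidate Monotonicity under MDR

**Theorem 3.** *For every $q>0$, MDR is candidate monotone on the domain of all weak orders.*

*Proof.* Let $W$ be the outcome for $\succsim$, let $c\in W$, and obtain $\succsim'$ by reinforcing $c$. Write $\Delta$ and $\Delta'$ for the deficits in the two profiles.

For $w\in W$ and $d\notin W$, we have $d\ne c$. By (1), $w\succsim_i d$ implies $w\succsim_i' d$. So each set $W(N',d)$ can only grow, and $\Delta'(W)\le\Delta(W)$.

Now let $V$ be a committee without $c$. For $v\in V$ and $d\notin V$, we have $v\ne c$. By (1), $v\succsim_i' d$ implies $v\succsim_i d$, whether or not $d=c$. So each set $V(N',d)$ can only shrink, and $\Delta'(V)\ge\Delta(V)$. Altogether,

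$$
\Delta'(W)\le\Delta(W)\le\Delta(V)\le\Delta'(V).
$$

If $\Delta'(W)=\Delta'(V)$, then also $\Delta(W)=\Delta(V)$, and so $W$ precedes $V$ in the tie-breaking order. Hence $V$ is not chosen for $\succsim'$, and the new committee contains $c$. ∎

### 4.3 The Remaining Gap

MDR does not satisfy exact Droop-PSC. For $k=1$, the deficit of $\{w\}$ is the larger of $n-q$ and the greatest number of voters who strictly prefer one rival to $w$. The rule is then essentially the Simpson–Kramer minimax rule, and it inherits a familiar flaw.

**Example 1.** Let $k=1$, $n=15$ and $q=8$. Three voters report each of $abcd$, $bcad$ and $cabd$. Two voters report each of $dabc$, $dbca$ and $dcab$. The deficit of $\{d\}$ is $9$, and every other committee has deficit $10$. MDR elects $d$, although nine voters solidly support $\{a,b,c\}$.

Nor can the deficit always be brought below one Hare quota. For every $\varepsilon>0$, Jiang, Munagala and Wang (2020) construct an election in which each committee $W$ has an outsider whom at least $(2-\varepsilon)n/k$ voters prefer to all of $W$.

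One might still hope that another rule replaces the factor $4.92$ by one that tends to $1$ as $k$ grows. This is already as hard as the exact problem for the Hare quota. The proof is in Appendix B.

**Proposition 3.** *Consider linear orders. Suppose that, for every $\varepsilon>0$, all sufficiently large $k$, and all $n$ and $m>k$, some rule satisfies CM and $q$-PSC with $q=(1+\varepsilon)n/k$. Then, for all $n$ and $m>k\ge1$, some rule satisfies CM and $q$-PSC with $q=n/k$.*

## 5 Other Rules

### 5.1 STV and EAR

Both rules satisfy exact Droop-PSC and run in polynomial time. STV fails CM even for one seat, and EAR fails weak candidate monotonicity for two seats (Aziz and Lee, 2020). In these rules, raising a winner can change earlier rounds, and with them the votes later available to her. MDR avoids this by using only comparisons between a member and a non-member of the committee being evaluated.

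### 5.2 Phragmén's Ordered Method

In this method, each voter contributes at unit rate to her favourite unelected candidate, and a candidate is elected on collecting one unit. It satisfies CM and protects coalitions that have enough quotas to elect *all* their candidates (Janson, 2016). Other solid coalitions may receive nothing.

**Example 2.** Let $k+1$ voters rank $e_1,\dots,e_k$ first, in this order. Let the other $s=n-k-1$ voters rank a disjoint set $C'$ of $s$ candidates first, each using a different cyclic shift. Candidate $e_j$ is elected at time $j/(k+1)<1$, before any member of $C'$. For large $n$, the coalition for $C'$ has $k$ Droop quotas and obtains no seat. MDR gives it more than $k-\frac94\log_2(k+1)$ seats.

### 5.3 Lotteries and Sets of Committees

For linear orders, Peters (2024) shows that the set of all PSC committees is monotone as a set-valued rule. He also constructs a lottery over PSC committees in which reinforcing a candidate never lowers her probability of election. Neither result provides a monotone choice of a single committee.

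## 6 Conclusions

| Rule | CM | Seats for a solid coalition with $\ell$ Droop quotas and at least $\ell$ candidates | Polynomial time |
|---|---|---|---|
| STV | no | at least $\ell$ | yes |
| EAR | no | at least $\ell$ | yes |
| Phragmén's ordered method | yes | possibly $0$ | yes |
| MDR | yes | more than $\ell-\frac94\log_2(k+1)$ | for fixed $k$ |

*Table 1. Guarantees under linear orders. Those of EAR and MDR extend to weak orders.*

Full candidate monotonicity costs a solid coalition at most logarithmically many seats, even when voters report ties and the outcome must be deterministic. The main open question is whether it costs anything at all. Two intermediate questions are whether every profile has a committee of deficit $O(q)$ at the Droop quota, and whether a monotone rule with comparable guarantees can run in polynomial time for unbounded $k$.

## Appendix A: Proof of Lemma 3

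We use the theorem of Kakutani (1941): a correspondence from a nonempty compact convex subset of Euclidean space to itself has a fixed point if its graph is closed and its values are nonempty and convex.

For $\kappa\in[0,1]^A$, $d\in A$ and $\lambda\in[0,1]$, define

$$
r_{id}=\max\Bigl\{0,\ t-\sum_{e\in A:\ e>_i d}\kappa_e\Bigr\},\qquad
L_d(\lambda)=\sum_i b_i\min\{\lambda,r_{id}\},\qquad
G_d(\lambda)=\sum_{i:\ r_{id}>\lambda}b_i.
$$

Let $\Phi_d(\kappa)$ be the set of $\lambda\in[0,1]$ that satisfy both of the following conditions:

- (i) $\tau\lambda\le L_d(\lambda)\le\tau$;
- (ii) $L_d(\lambda)=\tau$ or $G_d(\lambda)\le\tau$.

*The values are nonempty and convex.* The function $L_d$ is continuous, concave and nondecreasing, with $L_d(0)=0$. So (i) defines an interval $[0,\lambda^*]$. Since $G_d$ is nonincreasing, the solutions of (ii) in this interval form an upward closed set.

This set contains $\lambda^*$. Otherwise $L_d(\lambda^*)<\tau$, which forces $\lambda^*<1$, and the right derivative of $L_d$ at $\lambda^*$ is $G_d(\lambda^*)>\tau$. A slightly larger value would then satisfy (i), a contradiction.

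*The graph is closed.* The function $L_d$ is continuous in $(\kappa,\lambda)$. The function $G_d$ is a nonnegative combination of indicators of open sets, so it is lower semicontinuous in $(\kappa,\lambda)$. Hence (i) and (ii) define closed sets.

Kakutani's theorem now gives $\kappa$ with $\kappa_d\in\Phi_d(\kappa)$ for all $d$. Put

$$
z_{id}=\min\{\kappa_d,r_{id}\},\qquad x_d=L_d(\kappa_d)/\tau.
$$

By (i), we have $0\le z_{id}\le\kappa_d\le x_d\le1$. Property (a) holds by definition.

For (b), summing along voter $i$'s order gives $\sum_d z_{id}=\min\{t,\sum_d\kappa_d\}$. If $\sum_d\kappa_d<t$, then $r_{id}>\kappa_d$ for all $i$ and $d$. In that case $G_d(\kappa_d)=|b|>\tau$, and (ii) forces $x_d=1$ for every $d$.

For (c), suppose that $z_{iw}>0$ and $d>_i w$. Then $r_{iw}>0$, which implies $r_{id}>\kappa_d$. All such voters are therefore counted in $G_d(\kappa_d)$. By (ii), this sum is at most $\tau$ when $x_d<1$. ∎

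## Appendix B: Proof of Proposition 3

Fix $n_0$ and $m_0>k_0\ge1$, and let $M=(m_0!)^{n_0}$ be the number of profiles of this size. Put $\varepsilon=1/(2k_0M)$. For a sufficiently large multiple $r$ of $2M$, let

$$
n=rn_0,\qquad m=rm_0,\qquad k=rk_0+\frac{r}{2M}=(1+\varepsilon)rk_0.
$$

Then $k<m$. Let $f$ be the assumed rule for these parameters. Its quota is $(1+\varepsilon)n/k=n_0/k_0$.

Divide the election into $r$ districts, each with $n_0$ voters and a set $C_j$ of $m_0$ candidates. Given small profiles $P_1,\dots,P_r$, let the voters of district $j$ rank $C_j$ first, according to $P_j$, followed by all other candidates in a fixed order. By PSC, each district receives at least $k_0$ seats. Hence at most $r/(2M)$ districts receive more than $k_0$.

Choose $P_1,\dots,P_r$ independently and uniformly at random. Some district $j$ then receives more than $k_0$ seats with probability at most $1/(2M)$. By averaging, we can fix the other profiles so that the conditional probability is still at most $1/(2M)$. Since $P_j$ takes only $M$ values, this conditional probability is zero.

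With the other profiles fixed in this way, map $P_j$ to the set of winners of $f$ that lie in $C_j$. This rule always returns exactly $k_0$ candidates. Solid coalitions and reinforcements in $P_j$ are also solid coalitions and reinforcements in the combined profile. The rule therefore satisfies CM and $(n_0/k_0)$-PSC. ∎
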